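\documentclass[3p]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}
\newcommand{\sff}{\mathsf f}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{frontmatter}
\title{Second order equations describing spherical or pseudospherical surfaces with a spectral parameter}
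\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to differential substitutions, the analytic second order equations in two independent variables, with distinct characteristics, that admit an irreducible $\sll$-valued linear problem with a non-removable parameter. Nothing is assumed about the form of the equation, the order of the linear problem, or the way in which the parameter enters. Unless the equation is Darboux semi-integrable, the parameter lies on a compact Riemann surface of genus at most two, and the linear problem is unique and has exactly two poles. In genus zero the equation reduces to the sine-Gordon equation. In genus one it reduces to the equations of Chebyshev nets for a metric $dp\,dq/h(p,q)$ with $h$ biquadratic. In genus two it reduces to a Monge--Amp\`ere equation on a moduli space of parabolic bundles. All three cases occur. For equations $u_{xy}=F(x,y,u,u_x,u_y)$ only the first one does.
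\end{abstract}
\end{frontmatter}

\section{Introduction}

Sasaki \cite{Sas} noticed that the equations solved by the $2\times2$ inverse scattering method express the fact that a certain metric has curvature $-1$. Chern and Tenenblat \cite{CT} turned this into a definition and began to classify the equations that describe pseudospherical surfaces (\textbf{pss}). Those that describe spherical surfaces (\textbf{ss}) were introduced in \cite{DT}. An equation of either kind is the compatibility condition of a $2\times 2$ linear problem. The linear problem is of use in soliton theory when it contains a parameter that cannot be gauged away, a property known as geometric integrability \cite{Rey}. The question behind the subject is which equations have this property.

The classifications in the literature prescribe the shape of the equation and of some coefficients $f_{ij}$ of the associated $1$-forms; see for instance \cite{CT,Rab,RT,CCT}. In the recent work of Catalano Ferraioli and Castro Silva \cite{CC} on third order equations, $f_{11}$ is constant and $f_{21},f_{31}$ are affine in $z,z_{xx}$. The resulting lists involve arbitrary functions, and the presence of an essential parameter has to be examined case by case.

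Here we answer the question, without auxiliary conditions, for the class in which the theory started. This is the class of equations
\begin{equation}\label{eq}
F(x,y,u,u_x,u_y,u_{xx},u_{xy},u_{yy})=0
\end{equation}
with two distinct characteristic directions. Partial results are known. Zhiber and Shabat \cite{ZS} found the equations $u_{xy}=F(u)$ with higher symmetries. Meshkov and Sokolov \cite{MS} found the equations $u_{xy}=F(u,u_x,u_y)$ with integrable third order symmetries, and described the general classification for this class as unsolved. Baran and Marvan \cite{BM} found by computer algebra the Weingarten surfaces whose Gauss equation admits a spectral parameter, under a bound on the order of the linear problem. For second order evolution equations, which are not of our type, Marvan \cite{Mar} proved that there is no such parameter. Many integrable examples, among them the short pulse equation, have turned out to be the sine-Gordon equation in disguise \cite{SS,HNW,MS}.

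We show that there are exactly two further possibilities. If \eqref{eq} is not Darboux semi-integrable and has an irreducible linear problem with a non-removable parameter, then the parameter can be taken on an algebraic curve, which is determined by the equation and has genus $0$, $1$ or $2$. Each genus gives one model, and genus $0$ gives the sine-Gordon equation. The algebraicity, the absence of moving singularities, and the number and type of the poles are all conclusions and not hypotheses.

The model of genus one is not new. It consists of two copies of Adler's B\"acklund transformation for the Krichever--Novikov equation \cite{Adl}, and is closely related to the hyperbolic system of Adler and Shabat \cite{AS} and to Cherednik's anisotropic chiral field \cite{Che}. Zero curvature equations on moduli spaces of bundles go back to Krichever \cite{Kri}; see also \cite{LOZ,CY}. We have not found the Monge--Amp\`ere equation of genus two in the literature. Our proof studies the Lie algebras generated by covariant differentiation along each characteristic system. This is in the spirit of prolongation algebras \cite{WE,IM} and characteristic Lie algebras \cite{ZS}. The main step is a growth estimate (Lemma \ref{count}) that leaves room for only one pole, of the weakest possible kind, for each characteristic.

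Section \ref{prel} fixes the terminology. Section \ref{main} states the results and gives examples. In Section \ref{curve} we construct the spectral curve. In Section \ref{forms} we derive the normal forms and prove existence and uniqueness.

\section{Preliminaries}\label{prel}

All functions are complex analytic and all statements are local. Real analytic equations are complexified, so hyperbolic and elliptic equations are treated together, and so are \textbf{pss} and \textbf{ss}. The properties defined below (semi-integrable, reducible, degenerate, removable) are said to hold if they hold on some nonempty open set. We pass to smaller open sets without comment.

A \emph{hyperbolic structure} on a manifold $M$ is a pair of rank two distributions $H_1,H_2$ such that $H=H_1\oplus H_2$ is bracket generating and $[H_1,H_2]\subset H$. Its \emph{solutions} are the surfaces whose tangent planes are spanned by a line of $H_1$ and a line of $H_2$. Every such plane is tangent to a solution. An equation $\cE$ of the form \eqref{eq} defines a hyperbolic structure on the $7$-manifold $M=\{F=0\}$, where $H$ is the Cartan distribution and $H_1,H_2$ are the characteristic systems. If $\cE$ is a Monge--Amp\`ere equation we take instead for $M$ the $5$-manifold of first order jets. Conversely, a hyperbolic structure in dimension five with $H$ a contact distribution is locally a Monge--Amp\`ere equation. For these facts see \cite{GK,BGH}.

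The \emph{prolongation} of $M$ is $M'=\mathbb P(H_1)\times_M\mathbb P(H_2)$. Choose bases $X_i,Y_i$ of $H_i$, and for constants $y_1,y_2$ write
\[
[X_1+y_1Y_1,\;X_2+y_2Y_2]=\textstyle\sum_i(c_iX_i+d_iY_i).
\]
The functions $c_i,d_i$ are affine in each of $y_1,y_2$. With $y_1,y_2$ as fibre coordinates, $M'$ has the hyperbolic structure $H_i'=\langle D_i,\partial_{y_i}\rangle$, where
\begin{equation}\label{prol}
D_1=X_1+y_1Y_1+(c_2y_2-d_2)\partial_{y_2},\qquad D_2=X_2+y_2Y_2+(d_1-c_1y_1)\partial_{y_1}.
\end{equation}
One has $[D_1,D_2]\equiv c_1D_1+c_2D_2$ modulo $\partial_{y_1},\partial_{y_2}$. The iterated prolongations contain the usual prolongations of $\cE$ as open subsets. Functions on them are called \emph{differential functions}. We also write $D_1,D_2$ for the total derivatives along the two characteristic directions; these satisfy $[D_1,D_2]=c_1D_1+c_2D_2$ exactly.

An \emph{integral} of $H_i$ is a differential function $I$ with $D_iI=0$. The equation is \emph{(Darboux) semi-integrable} if $H_1$ or $H_2$ has two functionally independent integrals. A \emph{conservation law} is a form $a\,dx+b\,dy$, with $a,b$ differential functions, that is closed on solutions.

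The equation describes \textbf{pss} ($\delta=1$) or \textbf{ss} ($\delta=-1$) if it is equivalent to
\[
d\omega_1=\omega_3\wedge\omega_2,\qquad d\omega_2=\omega_1\wedge\omega_3,\qquad d\omega_3=\delta\,\omega_1\wedge\omega_2
\]
for forms $\omega_i=f_{i1}dx+f_{i2}dy$ with $\omega_1\wedge\omega_2\ne0$. These equations say that $d+\alpha$ is flat, where $\alpha$ is a form with values in $\mathfrak{sl}(2,\mathbb R)$ or $\mathfrak{su}(2)$ built from the $\omega_i$ (see \cite{CC}). We only use flatness on solutions. Thus a \emph{linear problem} is an $\sll(\mathbb C)$-connection $\nabla=d+\alpha$, defined along $H$ on some prolongation, such that
\begin{equation}\label{flat}
[\nabla_{Z_1},\nabla_{Z_2}]=\nabla_{[Z_1,Z_2]}\qquad(Z_1\in H_1,\ Z_2\in H_2).
\end{equation}
With $A=\alpha(D_1)$ and $B=\alpha(D_2)$ this reads
\begin{equation}\label{zc}
D_1B-D_2A+[A,B]=c_1A+c_2B .
\end{equation}

A \emph{family} is a linear problem $\alpha_\lambda$ depending holomorphically on $\lambda$ in a disc $\Delta$. Gauge transformations and fields of lines in $\mathbb C^2$ may depend on $\lambda$ and on jets of any order. The family is
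\begin{itemize}
\item \emph{removable} if it is gauge equivalent to one independent of $\lambda$;
\item \emph{reducible} if some field of lines is parallel along $H$;
\item \emph{degenerate} if some field of lines is parallel along $H_1$ or along $H_2$;
\item \emph{genuine} if it is neither removable nor reducible.
\end{itemize}
Irreducibility has to be required, since every nontrivial conservation law gives a reducible family with a non-removable parameter \cite{CN,Sak}.

Let $\se,\sh,\sff$ be the standard basis of $\sll$, with $\se$ upper triangular. We use two gradings on Laurent series with coefficients in $\sll$. The \emph{order} of $z^j\se$, $z^j\sh$, $z^j\sff$ is $j$. Their \emph{weights} are $j+\frac12$, $j$, $j-\frac12$. The order or weight of a series is that of its lowest term. The series of weight $\ge0$ are those that are regular and upper triangular at $z=0$.

Let $\Gamma$ be a compact Riemann surface with two distinct points $P_1,P_2$. A \emph{two-pole family} on $M$ is a holomorphic $PGL_2$-bundle on $\Gamma\times M$ with a connection along $H$ that has the following properties. It satisfies \eqref{flat} and is holomorphic outside $P_1,P_2$. Near $P_i$, in a local coordinate $z$ and a suitable frame,
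\begin{equation}\label{pole}
\alpha=\omega_i^0\,z^{-1}\se+\omega_i^1\,\sff+(\text{terms of weight}\ge0),
\end{equation}
where the linear forms $\omega_i^0,\omega_i^1$ on $H$ vanish on $H_{3-i}$ and are both nonzero on $H_i$. The frame singles out a line $\ell_i$ in the fibre over $P_i$. We write $\cG$ for the adjoint bundle on $\Gamma$, and $\cP(i,j)$ for the sheaf of its meromorphic sections that are holomorphic outside $P_1,P_2$ and have weight $\ge-i/2$ at $P_1$ and $\ge-j/2$ at $P_2$. Put $\cP=\cP(0,0)$. The infinitesimal deformations of the bundle with its two lines are given by $H^1(\Gamma,\cP)$.

\section{Main results and some examples}\label{main}

\subsection{The spectral curve}

\begin{thm}\label{T1}
Let $\alpha_\lambda$ be a genuine family, of any order, for an equation $\cE$ of the form \eqref{eq}.
\begin{enumerate}
\item[\bf(A)] If $\cE$ is semi-integrable, then $\alpha_\lambda$ is gauge equivalent to $(\sff+U\se)\,\omega$. Here, for $i=1$ or $2$, $U$ is an integral of $H_i$ depending on $\lambda$, and $\omega$ is a conservation law independent of $\lambda$ with $\omega(D_i)=0$.
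\item[\bf(B)] Otherwise there are a compact Riemann surface $\Gamma$ of genus $g\le2$, points $P_1\neq P_2$, a two-pole family on $M$ and a nonconstant map $\gamma:\Delta\to\Gamma$, such that $\alpha_\lambda$ is gauge equivalent to the member of this family at $\gamma(\lambda)$.
\end{enumerate}
\end{thm}

\subsection{Normal forms}

For $\Gamma=\mathbb C/(\text{lattice})$, with coordinate $\mu$ and $P_i=\mu_i$, let $w_j(\mu)=\mu^{-1}+\dots$ be the odd functions with $w_j^2=\wp-e_j$, $j=1,2,3$. Let $\sigma_j$ be the Pauli matrices. Put
\[
n(p)=\begin{pmatrix}p&-p^2\\1&-p\end{pmatrix},\qquad r_i\Big(\sum_j a_j\sigma_j\Big)=\sum_j w_j(\mu-\mu_i)\,a_j\sigma_j ,
\]
\[
h(p,q)=J_1(1-p^2)(1-q^2)-J_2(1+p^2)(1+q^2)+4J_3\,pq,\qquad J_j=\tfrac12w_j(\mu_1-\mu_2).
\]

For $\Gamma$ of genus two, let $\cN=\cN(\Gamma,P_1,P_2)$ be the $5$-dimensional moduli space of general $PGL_2$-bundles, of a fixed parity, with lines at $P_1$ and $P_2$. Let $H_1,H_2\subset T\cN=H^1(\cP)$ be the images of $\cP(1,0)/\cP$ and $\cP(0,1)/\cP$. Geometrically, $H_i$ is spanned by two motions: that of the line $\ell_i$, and that of the corresponding line in the Hecke transform of the bundle along $\ell_i$. We show in Section \ref{g2} that this is a Monge--Amp\`ere equation with a canonical two-pole family.

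\begin{thm}\label{T2}
In case \textbf{(B)} the following holds, up to gauge equivalence.
\begin{enumerate}
\item[\bf(I)] If $g=0$, there are conservation laws $d\xi,d\eta$ and a differential function $\varphi$ such that $\xi,\eta$ are characteristic coordinates on generic solutions, and
\begin{equation}\label{sg}
\varphi_{\xi\eta}=\sin\varphi,\qquad
\alpha=\frac12\begin{pmatrix}-i\varphi_\xi&\mu\\1&i\varphi_\xi\end{pmatrix}d\xi+\frac12\begin{pmatrix}0&e^{i\varphi}\\ \mu^{-1}e^{-i\varphi}&0\end{pmatrix}d\eta ,\qquad\mu\in\mathbb C^*.
\end{equation}
\item[\bf(II)] If $g=1$, there are such conservation laws $d\xi,d\eta$ and independent functions $p,q$ on $M$ with
\begin{equation}\label{cheb}
p_\xi q_\xi=p_\eta q_\eta=h(p,q),\qquad
\alpha=r_1(n(p))\,\frac{d\xi}{p_\xi}-r_2(n(q))\,\frac{d\eta}{q_\eta}.
\end{equation}
\item[\bf(III)] If $g=2$, there is a submersion $M\to\cN$ that maps generic solutions to solutions, and $\alpha$ is the pull-back of the canonical family. If $\cE$ is a Monge--Amp\`ere equation, it is contact equivalent to $\cN$.
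\end{enumerate}
\end{thm}

The equations in \eqref{cheb} say that $\xi,\eta$ is a Chebyshev net for the metric $dp\,dq/h$. For $u=\xi$, as a function of $p,q$, they amount to the quasilinear equation
\begin{equation}\label{ell}
(\tau u_p)_q=(\tau^{-1}u_q)_p,\qquad\text{where}\quad(\tau-\tau^{-1})^2\,h(p,q)\,u_pu_q=-1 .
\end{equation}

\begin{thm}\label{T3}
\textbf{(a)} Every $(\Gamma,P_1,P_2)$ of genus at most two occurs in case \textbf{(B)}. It occurs for the sine-Gordon equation, for \eqref{ell} or for $\cN$, according to the genus.

\textbf{(b)} In case \textbf{(B)}, all genuine families of $\cE$ come from the same two-pole family. In particular $(\Gamma,P_1,P_2)$ is determined by $\cE$, and neither \eqref{ell} nor $\cN$ has a genuine family of the form \eqref{sg}.
\end{thm}

\begin{cor}\label{C}
Suppose that $u_{xy}=F(x,y,u,u_x,u_y)$ is not semi-integrable and has a genuine family. Then, after a change of variables $x\mapsto\xi(x)$, $y\mapsto\eta(y)$, a substitution $\varphi=\varphi(x,y,u,u_x,u_y)$ maps it to the sine-Gordon equation, and the family is \eqref{sg}.
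\end{cor}

\subsection{Examples}

\begin{example}
Meshkov and Sokolov \cite{MS} list substitutions that map $u_{xy}=\sqrt{u_x}\sqrt{u_y^2+1}$, and their other equations of sine-Gordon type, to the sine-Gordon equation. By Corollary \ref{C} such a substitution exists for every equation of the form $u_{xy}=F$ in case \textbf{(B)}, with no hypothesis on symmetries. The hodograph transformation of the short pulse equation \cite{SS} is an instance of \textbf{(I)} in which one of $d\xi,d\eta$ is a nontrivial conservation law.
\end{example}

\begin{example}
If $I,J$ are independent integrals of $H_2$, then $(\sff+(J+\lambda)\se)\,dI$ is a family of linear problems. It uses only the fact that $J$ is a function of $I$ on each solution. By \textbf{(A)}, the genuine families of the Liouville equation and of all other semi-integrable equations are of this nature.
\end{example}

\begin{example}
In \cite[Section 3.3]{CC} a linear problem with a parameter $r$ is attached to every equation $z_{xt}=\psi(z,z_x,z_{xx})$. Its matrix is
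\[
z_{xx}N\,dx+\big(\psi N+e^{z_xN}N_0e^{-z_xN}\big)dt
\]
with constant matrices $N,N_0$ depending on $r$. The gauge transformation $e^{z_xN}$ turns it into $((\psi-z_{xt})N+N_0)\,dt$. On the second order equation this is constant, so the family is not genuine there. It is the differentiated, third order equation that this family describes.
\end{example}

\begin{example}
In genus two and even degree the moduli space of bundles is $\mathbb P^3$ \cite{NR}. The fibres of $\cN\to\mathbb P^3$ are solutions, so $\cN$ is a quasilinear equation for surfaces in $\mathbb P^3$. These equations depend on the five moduli of $(\Gamma,P_1,P_2)$.
\end{example}

\begin{rem}
The proofs use only the hyperbolic structure, and in general they give $3g-1\le\dim M$. Hence Theorems \ref{T1} and \ref{T2} also hold for first order systems of two equations with distinct characteristics, where $\dim M=6$. We do not classify real forms, and we do not treat parabolic or non-analytic equations.
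\end{rem}

\section{Proof of the main results: the spectral curve}\label{curve}

\subsection{Preliminary lemmas}

\begin{lem}\label{deg}
If a genuine family is degenerate, then it has the form \textbf{(A)} and $\cE$ is semi-integrable.
\end{lem}

\begin{proof}
Suppose a line is parallel along $H_2$. It is not parallel along $H_1$, so there is a gauge with $A=\sff+U\se$ and $B=b_1\sh+b_2\se$. Equation \eqref{zc} gives
\[
2b_1=c_1,\qquad b_2=D_1b_1-c_2b_1,\qquad D_2U+2c_1U=D_1b_2-c_2b_2 .
\]
Thus $B$ does not depend on $\lambda$. As the family is not removable, $Q=\partial_\lambda U|_{\lambda_0}$ is nonzero for some $\lambda_0$, and $D_2Q=-2c_1Q$. Replacing $D_1$ by $Q^{-1/2}D_1$ makes $c_1=0$. In the corresponding gauge $B=0$ and $D_2U=0$. The form $\omega$ with $\omega(D_1)=1$, $\omega(D_2)=0$ is closed because $c_1=0$. This gives \textbf{(A)}.

If $U$ depended only on $\lambda$, the family would be reducible. So $H_2$ has a nonconstant integral $I$, and $D_1I\ne0$ is another integral because $c_1=0$. If all integrals were functions of $I$, then $\alpha$ would be the pull-back by $I$ of a connection on a line. It would again be reducible.
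\end{proof}

\begin{lem}\label{order}
A nondegenerate family is gauge equivalent to one defined on $M$.
\end{lem}

\begin{proof}
By induction it suffices to descend from $M'$ to $M$. Since $\partial_{y_i}\in H_i'$, the connection is flat on the fibres of $M'\to M$, and we choose a gauge with $\alpha(\partial_{y_i})=0$. Then \eqref{flat} gives $\partial_{y_2}A=\partial_{y_1}B=0$ and \eqref{zc}. Denote $\partial_{y_1}$ by a prime, put $\rho=d_1-c_1y_1$, and differentiate \eqref{zc} twice. By \eqref{prol}, $D_1B$ and $c_2B$ are affine in $y_1$, and $\rho''=-2c_1'$. Hence
\[
D_2A''+[B,A'']=-(2\rho'+c_1)A'',\qquad\partial_{y_2}A''=0 .
\]
If $A''\ne0$, an eigenline of $A''$ is parallel along $H_2'$. So $A$ is affine in $y_1$, and likewise $B$ is affine in $y_2$. Therefore $\alpha$ is a pull-back from $M$.
\end{proof}

The next lemma is a version of Moser's reduction \cite{Mos}. Let $K$ be a field of characteristic zero. We consider derivations $\delta=\delta_0+(\delta z)\partial_z$ of $K((z))$, where $\delta_0$ is a derivation of $K$ acting on the coefficients. We say that $\delta$ has \emph{degree} $\le\kappa$, where $\kappa\ge0$, if $\delta z\in z^{1-\kappa}K[[z]]$. It then lowers orders and weights by at most $\kappa$.

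\begin{lem}\label{moser}
Let $\delta_j+A_j$ be finitely many operators, with $\delta_j$ of degree $\le\kappa$ and $A_j\in\sll(K((z)))$. After a gauge transformation in $PGL_2(K((z)))$, one of the following holds.
\begin{enumerate}
\item[(i)] All $A_j$ have order $\ge-\kappa$.
\item[(ii)] For one of the two gradings and some $r>\kappa$, all $A_j$ start in degree $\ge-r$, and some linear combination of their terms of degree $-r$ is not nilpotent.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a gauge minimizing the largest pole order $m$ of the $A_j$, and suppose $m>\kappa$. If the coefficients of $z^{-m}$ do not span a space of nilpotent matrices, (ii) holds for the order. Otherwise we may assume that they are multiples of $\se$. If $z^{1-m}\sff$ occurs in some $A_j$, then (ii) holds for the weight, with $r=m-\frac12$. If it does not, the gauge transformation $\mathrm{diag}(z,1)$ lowers $m$, which is impossible.
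\end{proof}

In case (ii) the combination in question acts on leading terms as the adjoint of a semisimple element. So every lattice contains elements whose orbits under this operator are unbounded.

\subsection{Two Lie algebras}

In the rest of this section $\alpha_\lambda$ is a nondegenerate, non-removable family on $M$.

Let $K$ be the algebraic closure of the field $K_0$ of meromorphic germs at a point of $M$. Let $\mathbb F_0$ be the field of meromorphic germs on $M\times\Delta$. An element of $\mathbb F_0$ that is algebraic over $K_0$ does not depend on $\lambda$, so $\mathbb F=K\otimes_{K_0}\mathbb F_0$ is a field. Any finitely many of its elements can be realized as holomorphic functions on a common open set.

Let $T$ be the space of vector fields on $M$ with coefficients in $K$. Let $\g=\sll(\mathbb F)$, with the form $\langle a,b\rangle=2\tr ab$. The operators $Z+a$, with $Z\in T$ and $a\in\g$, form a $K$-space closed under commutators. We call $Z$ the \emph{symbol} and $a$ the \emph{matrix} of the operator.

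Let $\cA_{i,n}$ be the $K$-span of the commutators of at most $n$ elements of $\nabla H_i$, with $\cA_{i,0}=0$. It has finite dimension. Put
\[
\cA_i=\textstyle\bigcup_n\cA_{i,n},\qquad\cA=\cA_1+\cA_2,\qquad\hh_i=\cA_i\cap\g .
\]
Equation \eqref{flat} and the Jacobi identity give, by induction first on $m$ and then on $n$,
\begin{equation}\label{nm}
[\cA_{1,n},\cA_{2,m}]\subset\cA_{1,n}+\cA_{2,m}.
\end{equation}
So $\cA$ is closed under commutators, and its symbols fill $T$. The Lie algebra $\hh_i$ is an ideal of finite codimension in $\cA_i$. Define
\[
\hh_2^0=\{b\in\hh_2:\ [b,\nabla H_1]\subset\cA_2\}.
\]
This is the kernel of the action of $\hh_2$ on the space $(\cA_2+\nabla H_1)/\cA_2$, whose dimension is at most two. It has finite codimension in $\hh_2$ and is normalized by $\cA_2$.

Let $\mathfrak s\subset\g$ be a Lie subalgebra over $K$ that spans $\g$ over $\mathbb F$. Let $R(\mathfrak s)$ be the $K$-algebra generated by $\langle\mathfrak s,\mathfrak s\rangle$, and let $L(\mathfrak s)$ be its field of fractions. Coordinates in a basis chosen from $\mathfrak s$ can be computed from the Gram matrix. Hence $L(\mathfrak s)\mathfrak s$ is a three-dimensional Lie algebra over $L(\mathfrak s)$. An element of $\g$ that normalizes it belongs to it, because its derivations are inner.

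We also need an identity of a type familiar from \cite{Raz}. From $[a,[b,c]]=\langle a,b\rangle c-\langle a,c\rangle b$ we get
\[
G(a,b,c):=[a,[b,[c,w]]]+[c,[b,[a,w]]]=\langle a,b\rangle[c,w]+\langle b,c\rangle[a,w],
\]
and so
\begin{equation}\label{id}
2\langle a,b\rangle[c,w]=G(a,b,c)+G(b,a,c)-G(a,c,b).
\end{equation}
Thus $[\mathfrak s,\mathfrak s]$ is an $R(\mathfrak s)$-module.

\begin{lem}\label{field}
The algebras $\hh_1,\hh_2,\hh_2^0$ span $\g$. The fields $L(\hh_1),L(\hh_2)$ are equal to one field $L\ne K$, and $L\hh_1=L\hh_2=:\g_L$. Both $L$ and $\g_L$ are preserved by $\cA$, and $\cA\cap\g\subset\g_L$.
\end{lem}

\begin{proof}
The span of $\hh_i$ is a subalgebra of $\g$ that is parallel along $H_i$. If it is nonzero and proper, then it or its derived algebra is a parallel line in $\g$, and we get a parallel line in $\mathbb C^2$. If it is zero, $\cA_i$ is a flat connection along the foliation generated by $H_i$, and again there are parallel lines. So $\hh_i$ spans $\g$. Since $\g$ is simple, every nonzero ideal of $\hh_i$ also spans $\g$.

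Suppose $\hh_2^0=0$. Then $\hh_2$ has finite dimension. For $b\in\hh_2$, the element $\langle b,b\rangle$ is an eigenvalue of $(\ad b)^2$, so it lies in $K$. Therefore $\hh_2\cong\sll(K)$. As an $\hh_2$-module, the space of all operators is an extension of the trivial module $T$ by a sum of adjoint modules. Its subquotients of dimension at most two are therefore trivial. This gives $\hh_2^0=\hh_2$, a contradiction. So $\hh_2^0$ spans $\g$.

Since $\hh_2$ normalizes $\hh_2^0$, it lies in $L(\hh_2^0)\hh_2^0$. Hence $L(\hh_2^0)=L(\hh_2)$. Now $\nabla H_2$ preserves $\hh_2$, and $\nabla H_1$ maps $\hh_2^0$ into $\hh_2$. So $\cA$ preserves $L(\hh_2)$ and $L(\hh_2)\hh_2$, and the latter contains $\cA\cap\g\supset\hh_1$. By symmetry the two fields and the two spans coincide. If $L=K$, then $\alpha$ has coefficients in $K$ in a standard basis of $\g_L\cong\sll(K)$, and the family is removable.
\end{proof}

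\begin{lem}\label{fun}
$L$ is the function field of a smooth projective curve $\Gamma_K$ over $K$. Let $S_i\subset\Gamma_K$ be the set of poles of the elements of $R(\hh_i)$. The following statements hold, and so do those obtained by exchanging the indices.
\begin{enumerate}
\item[(a)] $S_1$ and $S_2$ are finite, nonempty and disjoint. The algebra $\hh_2$ is bounded at a point $v$ if and only if $v\notin S_2$.
\item[(b)] $\hh_2$ contains a module over $\cO(\Gamma_K\setminus S_2)$ that spans $\g_L$.
\item[(c)] For $v\notin S_2$, $\cA_2$ preserves the local ring $\cO_v$ and the lattice $\cO_v\hh_2$. For $v\in S_1$ it also preserves the maximal ideal of $\cO_v$.
\end{enumerate}
\end{lem}

\begin{proof}
Take any $b\in\hh_2^0$ with $\beta=\langle b,b\rangle\ne0$. Choose $N$ such that $\cA_{2,N}$ contains $b$ and $[b,\nabla H_1]$. From \eqref{nm} and $[b,[a,a']]=[[b,a],a']+[a,[b,a']]$ we get by induction
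\[
[b,\cA_{1,n}]\subset\cA_{1,n-1}+\cA_{2,N}.
\]
Put $U_n=(\cA_{1,n}+\cA_{2,N})\cap\g$ and $U=\cA_{2,2N}\cap\g$. Then $U_0\subset U$ and $[b,U_n]\subset U_{n-1}+U$.

Let $\pi$ be the orthogonal projection of $\g$ onto $b^\perp$, and put $J=\beta^{-1}\ad b$. Then $\pi=J\circ\ad b$, $J\pi=J$ and $J^2=\beta^{-1}\pi$. Hence $\pi U_n\subset J\pi U_{n-1}+J\pi U$. By induction $\pi\hh_1$ lies in the module generated by $\pi U+J\pi U$ over the ring $R_0=K[\beta^{-1}]$. This module is finitely generated.

To control the remaining component, write $w=t(w)b+\pi w$, and fix $w_0\in\hh_1$ with $[b,w_0]\ne0$. For $w\in\hh_1$ we have
\[
t(w)[b,w_0]=\pi[w,w_0]+t(w_0)[b,\pi w].
\]
So $t(\hh_1)$ also lies in a finitely generated $R_0$-module. It follows that $R_0\hh_1$ is finitely generated. It is preserved by $(\ad w)^2$, so $\langle w,w\rangle$ is integral over $R_0$. Therefore $R(\hh_1)$ lies in a finite $R_0$-algebra, and $L$ is a finite extension of $K(\beta)$. As $L\neq K$, it is the function field of a curve. Moreover, $\beta$ vanishes on $S_1$.

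A Lie algebra $\mathfrak s\subset\g_L$ that spans $\g_L$ is bounded at $v$ if and only if $R(\mathfrak s)\subset\cO_v$. One direction follows from the Gram matrix, and the other by iterating $(\ad w)^2$. If $v\in S_2$, then $\hh_2^0$ is unbounded at $v$. So $b$ can be chosen such that $\beta$ has a pole at $v$, and hence $v\notin S_1$. The sets $S_i$ are nonempty because $L\ne K$. This proves (a).

Some element of $R(\hh_2)$ has a pole at every point of $S_2$. Hence $\cO(\Gamma_K\setminus S_2)$ is finite over $R(\hh_2)$, which is therefore Noetherian and has $\cO(\Gamma_K\setminus S_2)$ as its normalization. Let $\mathfrak c\ne0$ be the conductor. By \eqref{id}, $\mathfrak c[\hh_2,\hh_2]\subset\hh_2$, which proves (b).

The algebra $\cA_2$ preserves $R(\hh_2)$. By Seidenberg's theorem \cite{Sei}, a derivation of a Noetherian domain containing $\mathbb Q$ preserves the normalization. This gives the first part of (c). For $v\in S_1$, the ideal of $\cO_v$ generated by $\langle\hh_2^0,\hh_2^0\rangle$ is nonzero, proper and preserved by $\cA_2$. Its radical is then preserved too.
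\end{proof}

\begin{lem}\label{notsemi}
The equation is not semi-integrable.
\end{lem}

\begin{proof}
Suppose $H_2$ has two independent integrals. Replacing $M$ by a prolongation, we may assume that they are defined on $M$. We claim that there are two integrals on $M$ whose differentials are independent on $H_1$. If not, fix a nonconstant integral $I$. For every integral $J$ on $M$, a form $\theta_J=dJ-J'dI$ then annihilates $H$. From $d\theta_J(H_1,H_2)=0$ we see that $J'$ is an integral. For $Z\in H$ the Lie derivative of $\theta_J$ is $Z(I)\,\theta_{J'}$. So the forms $\theta_J$ annihilate all brackets of $H$, and hence vanish. This contradicts the assumption and proves the claim.

For $b\in\hh_2$ and $Z\in H_1$ write $[b,\nabla_Z]=a+\nabla_{Z'}$, with $a\in\cA_2$ and $Z'\in H_1$. Applying the symbols to the two integrals gives $Z'=0$. So $\cA_1$ preserves $\hh_2$. Then $\hh_1$ is bounded wherever $\hh_2$ is, contrary to Lemma \ref{fun}(a).
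\end{proof}

\subsection{The poles}

We now differentiate along a generic integral curve of $H_1$. Let $X,Y$ be a basis of $H_1$. Adjoin indeterminates to form $K'=K(s_0,s_1,\dots)$, and put
\[
D=X+s_0Y+\textstyle\sum_js_{j+1}\partial_{s_j},\qquad
\nabla_D=\nabla_X+s_0\nabla_Y+\sum_js_{j+1}\partial_{s_j}.
\]
For $v\in\Gamma_K$ with local coordinate $z$, the operator $\nabla_D$ acts on the completion $\hat\g_v\cong\sll(K'((z)))$ of $K'\otimes\g_L$. For a lattice $\Lambda_v\subset\hat\g_v$ set
\[
N_n(v)=\{a\in\Lambda_v:\ \nabla_D^ja\in\Lambda_v\ \text{for all}\ j\le n\},\qquad d_n(v)=\dim_{K'}\Lambda_v/N_n(v).
\]

\begin{lem}\label{count}
If the lattices $\Lambda_v$ are large enough, then $\sum_{v\in S_1}d_n(v)\le n+O(1)$ as $n\to\infty$.
\end{lem}

\begin{proof}
Extend $\nabla_D$ to $K'\otimes\cA$ by
\[
\nabla_D(c\otimes a)=Dc\otimes a+c\otimes[\nabla_X,a]+cs_0\otimes[\nabla_Y,a].
\]
Let $\cB_0=K'\cA_2+K'(\nabla_X+s_0\nabla_Y)$. We have $\nabla_D(\nabla_X+s_0\nabla_Y)=s_1\nabla_Y$. With \eqref{nm} this gives
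\[
\nabla_D\cB_0\subset\cB_0+K'\nabla_Y .
\]
Define $\cB_{n+1}=\{a\in\cB_n:\nabla_Da\in\cB_n\}$. Then $\nabla_D$ induces $K'$-linear injections
\[
\cB_n/\cB_{n+1}\to\cB_{n-1}/\cB_n\to\dots\to\cB_0/\cB_1\to(\cB_0+K'\nabla_Y)/\cB_0 .
\]
So $\cB_n$ has codimension at most $n$ in $\cB_0$.

The space $\cB_0\cap K'\g_L$ contains $K'\hh_2$ with codimension at most one, so it is bounded at the points of $S_1$. Take lattices $\Lambda_v$ containing it. Then $\cB_n\cap K'\hh_2$, which has codimension at most $n$ in $K'\hh_2$, maps into the open subspace $\bigoplus N_n(v)$. By Lemma \ref{fun}(b) and the Chinese remainder theorem, the closure of $K'\hh_2$ has finite codimension in $\bigoplus_{v\in S_1}\Lambda_v$. The estimate follows.
\end{proof}

\begin{lem}\label{nolattice}
If $v\in S_1$, no lattice in $\hat\g_v$ is preserved by $\nabla_D$.
\end{lem}

\begin{proof}
Suppose one is. Enclose it in a lattice $\Lambda$ spanned by elements of $\g_L$, so that $\Lambda$ is preserved by every $\partial_{s_j}$. The $K$-space
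\[
W=\{a\in\g_L:\ \nabla_D^na\in\Lambda\ \text{for all}\ n\ge0\}
\]
is bounded at $v$ and spans $\g_L$.

We have $[\partial_{s_j},\nabla_D]=\partial_{s_{j-1}}$ for $j\ge1$, and $[\partial_{s_0},\nabla_D]=\nabla_Y$. Put $E_0=\nabla_Y$ and $E_{l+1}=[E_l,\nabla_D]$. For $a\in\g_L$,
\[
\partial_{s_j}\nabla_D^{\,j+1+m}a=\sum_{l=0}^m\binom{j+1+m}{m-l}\nabla_D^{\,m-l}E_l\,a .
\]
For fixed $m$, the binomial coefficients are polynomials in $j$ of distinct degrees. So if $a\in W$, every term $\nabla_D^{m-l}E_la$ lies in $\Lambda$. Taking $l=0$ gives $\nabla_Ya\in W$. Then $\nabla_Xa=\nabla_Da-s_0\nabla_Ya$ lies in $W$ too, by the Leibniz rule. Hence $[\hh_1,W]\subset W$, and $\hh_1$ is bounded at $v$. This is a contradiction.
\end{proof}

\begin{lem}\label{one}
$S_1$ consists of a single point $P_1$. All of $\cA$ preserves the local ring of $P_1$ and its maximal ideal, and $\alpha$ has the form \eqref{pole} there.
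\end{lem}

\begin{proof}
Fix $v\in S_1$. Let $\kappa\ge0$ be the least integer such that $X$ and $Y$ have degree $\le\kappa$ at $v$. Apply Lemma \ref{moser} to $\nabla_X,\nabla_Y$. In case (i) put $r=\kappa$ and grade by the order. If $r=0$ there is an invariant lattice, which Lemma \ref{nolattice} excludes.

So $r>0$. The operator $\nabla_D$ lowers degrees by at most $r$, and induces a $K'$-linear map $\Theta$ of degree $-r$ on the associated graded space. Let $\Lambda_v$ consist of the elements of degree $\ge-m$, with $m$ large. If an element of $N_n(v)$ has degree less than $nr-m$, its leading term is killed by $\Theta^n$. Therefore $d_n(v)$ is at least the rank of $\Theta^n$ on the graded pieces with degrees in $[-m,nr-m)$. These have total dimension $3nr+O(1)$. There are three cases.

\textbf{Case (ii).} Here $\Theta$ is the adjoint of a semisimple element. So $d_n(v)\ge2rn+O(1)$, where $r\ge\kappa+\frac12$.

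\textbf{Case (i), $\kappa\ge2$.} On the piece of order $j$ we have $\Theta=z^{-\kappa}(cj+\ad N)$, with $0\ne c\in K'$ and $N\in\sll(K')$. So $\dim\ker\Theta\le3$ and $\dim\ker\Theta^n\le3n$. This gives $d_n(v)\ge3n+O(1)$.

\textbf{Case (i), $\kappa=1$.} The same formula for $\Theta$ holds. If $\ad N/c$ has a positive integer eigenvalue $\nu$, conjugate $N$ to $c\nu\sh/2$ and apply the gauge transformation $\mathrm{diag}(z,1)$. The pole stays simple and $\nu$ becomes $\nu-1$. So we may assume that $\ad N/c$ has no nonzero integer eigenvalue. By Lemma \ref{nolattice}, $N\ne0$. Hence $\dim\ker\Theta=1$ and $d_n(v)\ge2n+O(1)$.

Every point of $S_1$ thus contributes at least $n+O(1)$, and it contributes at least $2n+O(1)$ unless $\kappa=0$ and $r=\frac12$. By Lemma \ref{count}, $S_1$ is a single point, with $\kappa=0$ and $r=\frac12$. This gives \eqref{pole} along $H_1$. By Lemma \ref{fun}(c), the vector fields in $H_2$ also have degree $0$ at this point.

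It remains to show that $\alpha(H_2)$ has weight $\ge0$. Suppose its lowest weight is $-s<0$, attained at $Z_2$. Take $Z_1\in H_1$ such that the leading term of $\alpha(Z_1)$ has weight $-\frac12$ and is semisimple. The terms of weight $-s-\frac12$ in \eqref{flat} show that the two leading terms commute. So that of $\alpha(Z_2)$ is semisimple too, and $\nabla_{Z_2}$ preserves no lattice. This contradicts Lemma \ref{fun}(c).
\end{proof}

By symmetry $S_2=\{P_2\}$, with the same properties.

\subsection{Proof of Theorem \ref{T1}}

A degenerate genuine family falls under \textbf{(A)} by Lemma \ref{deg}. A nondegenerate one descends to $M$ by Lemma \ref{order}, and then $\cE$ is not semi-integrable by Lemma \ref{notsemi}. It remains to prove the statement of \textbf{(B)} for such a family.

\emph{The bundle.} Let $v\ne P_1,P_2$. The space $\hh_1+\hh_2$ has finite codimension in $\cA\cap\g$. So $\cO_v(\cA\cap\g)$ is a lattice and a Lie algebra, and it is preserved by $\cA$. The form $\langle\,,\rangle$ is integral on it, and its discriminant is a unit for all but finitely many $v$. Where the discriminant is a unit, the completed lattice is isomorphic to $\sll(K[[z]])$.

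The ideal generated by the discriminant is preserved by $\cA$. So at each of the remaining points, all vector fields in $H$ have degree $0$. There we apply Lemma \ref{moser} to a basis of $\nabla H$. Case (ii) is impossible, since a lattice is preserved. So there is a frame in which $\alpha$ is regular. Together with the frames of Lemma \ref{one}, these lattices define a $PGL_2$-bundle on $\Gamma_K$ on which $\nabla$ is regular outside $P_1,P_2$.

\emph{The curve is constant.} All these data are defined over a finite extension of $K_0$. They therefore give a holomorphic family of curves, with two sections, over an open subset of $M$. The vector fields on $M$ act on $L$, preserving all local rings and the maximal ideals of $P_1,P_2$. This action is a flat holomorphic connection on the family of curves, for which the two sections are horizontal. So the family is locally a product $(\Gamma,P_1,P_2)\times M$, and we have a two-pole family.

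The inclusion $L\subset\mathbb F$ gives a map $M\times\Delta\to\Gamma$. It is annihilated by all vector fields on $M$, so it is a map $\gamma:\Delta\to\Gamma$. It is nonconstant because $L\neq K$. By construction $\alpha_\lambda$ is the member at $\gamma(\lambda)$.

\emph{The genus.} Call a two-pole family \emph{full} if, for $i=1,2$, the algebra $\cA_i$ contains operators whose matrices at $P_i$ have the leading terms $z^{-1}\se$ and $\sff$. We claim that our family is full.

Let $\cA^+\subset\cA^-$ be the sets of operators in $\cA$ of weight $\ge0$ and $\ge-\frac12$ at $P_1$. Take $a\in\nabla H_1$ with semisimple leading term of weight $-\frac12$. Suppose $\cA^-=\cA^++Ka$. Then $\ad a$ preserves $\cA^-\supset\hh_2$, so all elements of $\hh_2$ have bounded orbits. But $\hh_2$ is dense in a lattice at $P_1$. It thus contains an element whose leading term does not commute with that of $a$, and the orbit of this element is unbounded. So $\cA^-/\cA^+$ has dimension two. Since $\cA=\cA_1+\cA_2$ and $\cA_2\subset\cA^+$, the claim follows.

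The elements $z^{-1}\se$ and $\sff$ generate the Lie algebra of all terms of negative weight. So in a full family
\begin{equation}\label{onto}
\text{every polar part at $P_1$, modulo weight $\ge0$, is that of an element of $\cA_1$.}
\end{equation}
Since $\Gamma_K\setminus P_1$ is affine, $H^1(\cP)$ is the quotient of the space of these polar parts by $H^0(\Gamma_K\setminus P_1,\cP)$. An element of $\cA_1$ is regular outside $P_1$ and has weight $\ge0$ at $P_2$. Hence the class of its polar part is the Kodaira--Spencer class of its symbol. By \eqref{onto}, the Kodaira--Spencer map is onto, even on the space $T_1\subset T$ of symbols of $\cA_1$. By Riemann--Roch, $\chi(\cP)=3(1-g)-2$. Therefore
\begin{equation}\label{genus}
3g-1\le\dim H^1(\cP)\le\dim T_1\le\dim M\le7,
\end{equation}
and $g\le2$.\qed

\section{Proof of the main results: normal forms, existence and uniqueness}\label{forms}

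\subsection{Preliminary lemma}

\begin{lem}\label{conv}
The restriction of a full two-pole family to a disc in $\Gamma\setminus\{P_1,P_2\}$ is genuine and nondegenerate. The equation is not semi-integrable, and the construction of Section \ref{curve} returns $(\Gamma,P_1,P_2)$.
\end{lem}

\begin{proof}
By \eqref{onto}, the polar parts of the elements of $\hh_1$ have finite codimension among all polar parts at $P_1$. So $\hh_1$ has finite codimension in $H^0(\Gamma_K\setminus P_1,\cP)$. Hence it spans $\g$, the field $L(\hh_1)$ is $K(\Gamma)$, and $S_1=\{P_1\}$. The same holds for $\hh_2$.

Fullness persists under prolongation. Indeed, by \eqref{prol} the fields $[\partial_{y_1},D_1]$ and $D_1-y_1[\partial_{y_1},D_1]$ project to $Y_1$ and $X_1$, and their covariant derivatives have the same matrices as $\nabla_{Y_1}$ and $\nabla_{X_1}$. So on no prolongation is there a line parallel along $H_i$, as it would be preserved by $\hh_i$. The family is not removable, since $L$ is gauge invariant and $L\ne K$. Lemma \ref{notsemi} completes the proof.
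\end{proof}

\subsection{Proof of Theorem \ref{T2}}

The stack of $PGL_2$-bundles on $\Gamma$ is smooth and has two connected components, distinguished by the parity of the degree \cite{DS}. Since the Kodaira--Spencer map is onto, the triple (bundle, $\ell_1,\ell_2$) at a general point of $M$ is general in its component.

Changing the frame at $P_1$ by $\left(\begin{smallmatrix}0&1\\z&0\end{smallmatrix}\right)$ preserves weights and exchanges $z^{-1}\se$ with $\sff$. It changes the parity, but it changes neither the sheaves $\cP(i,j)$ nor the family outside $P_1$. So we may choose the parity. Below, $x_1,x_2$ are characteristic coordinates on a solution and $\partial_i=\partial/\partial x_i$.

\subsubsection{Case $g=0$}

Take even parity. The bundle is then trivial and $\ell_1\ne\ell_2$. Put $P_1=\infty$, $P_2=0$, and take $\ell_1,\ell_2$ as coordinate axes. By \eqref{pole},
\[
\alpha=(t_1\sh+a_0\mu\se+a_1\sff)\,dx_1+(t_2\sh+b_0\mu^{-1}\sff+b_1\se)\,dx_2,\qquad a_0a_1b_0b_1\ne0 .
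\]
Flatness is equivalent to
\begin{gather*}
\partial_2a_0=-2t_2a_0,\qquad\partial_2a_1=2t_2a_1,\qquad\partial_1b_0=2t_1b_0,\qquad\partial_1b_1=-2t_1b_1,\\
\partial_1t_2-\partial_2t_1+a_0b_0-a_1b_1=0 .
\end{gather*}
So $d\xi=2\sqrt{a_0a_1}\,dx_1$ and $d\eta=2\sqrt{b_0b_1}\,dx_2$ are closed. They are conservation laws, since they are constant multiples of $\sqrt{\omega_i^0\omega_i^1}$.

Use $\xi,\eta$ as coordinates. A diagonal gauge transformation makes $a_0=a_1=\frac12$. Then $t_2=0$. Writing $b_1=\frac12e^{i\varphi}$, we get $b_0=\frac12e^{-i\varphi}$ and $t_1=-\frac i2\varphi_\xi$. The last equation becomes $\varphi_{\xi\eta}=\sin\varphi$.

\subsubsection{Case $g=1$}

Take odd parity. The general bundle is rigid, and $\cG$ is the sum of the three nontrivial line bundles of order two \cite{Ati}. So $H^0(\cG)=0$, and $r_i(a)$ is the unique section of $\cG(P_i)$ with residue $a$. Write $\ell_1=(p:1)$ and $\ell_2=(q:1)$. The functions $p,q$ are independent because the Kodaira--Spencer map is onto. By \eqref{pole},
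\[
\alpha=\rho\,r_1(n(p))\,dx_1+\sigma\,r_2(n(q))\,dx_2 .
\]
A direct computation gives
\[
\tr\big(n(p)\,r_2(n(q))|_{P_1}\big)=h(p,q)=-\tr\big(n(q)\,r_1(n(p))|_{P_2}\big).
\]
Moreover $[n(p),a]=Q'n-Qn'$ for $a\in\sll$, where $Q(p)=\tr(n(p)a)$. The curvature is a section of $\cG(P_1+P_2)$, so it vanishes if and only if its two residues do. This gives
\begin{equation}\label{res}
\partial_2p=-\sigma h,\qquad\partial_2\rho=\rho\sigma h_p,\qquad\partial_1q=\rho h,\qquad\partial_1\sigma=-\rho\sigma h_q .
\end{equation}
It follows that $\partial_2(\rho\,\partial_1p)=0=\partial_1(\sigma\,\partial_2q)$.

The functions $w_j$ have no constant term. So in the frame $\left(\begin{smallmatrix}p&-1\\1&0\end{smallmatrix}\right)$ the leading term of $\alpha(\partial_1)$ at $P_1$ is
\begin{equation}\label{lead}
-\rho\,z^{-1}\se-(\partial_1p)\,\sff ,
\end{equation}
and similarly at $P_2$. Hence $d\xi=\sqrt{\rho\,\partial_1p}\,dx_1$ and $d\eta=\sqrt{-\sigma\,\partial_2q}\,dx_2$ are nonzero conservation laws. In these coordinates $\rho=1/p_\xi$ and $\sigma=-1/q_\eta$, and \eqref{res} gives \eqref{cheb}.

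\subsubsection{Case $g=2$}\label{g2}

We first show that for a general triple
\begin{equation}\label{van}
H^0(\cP(2,1))=H^0(\cP(1,2))=0 .
\end{equation}
The condition is open and independent of the parity, so one example suffices. Choose three Weierstrass points $W_1,W_2,W_3$ different from $P_1,P_2$. Let $\cG$ be the orthogonal sum of the three line bundles $\cO(W_a-W_b)$, $a<b$. Its determinant is trivial, so it is the adjoint bundle of a $PGL_2$-bundle.

The divisor $W_a+P_i$ is not canonical, so it does not move, and it does not contain $W_b$. Hence $H^0(\cG(P_i))=0$. By Riemann--Roch, $H^1(\cG(P_i))=0$ too. So both residue maps $H^0(\cG(P_1+P_2))\to\cG_{P_i}$ are isomorphisms. A section of $\cP(2,1)$ is a section of $\cG(P_1+P_2)$ whose residue at $P_2$ lies in the nilpotent line defined by $\ell_2$, and whose residue at $P_1$ is orthogonal to the nilpotent line defined by $\ell_1$. Nilpotent elements span $\sll$, so for general $\ell_1,\ell_2$ such a section is zero. The same argument applies to $\cP(1,2)$.

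By \eqref{van}, $H^0(\cP)=0$. So $\cN$ is smooth of dimension five and locally carries a universal family. Also $H^0(\cP(1,1))=0$, so $H_1,H_2$ have rank two and meet only in zero.

A vector field $Z$ on $\cN$ lifts to the universal bundle outside $P_1,P_2$. The polar parts of a lift represent the Kodaira--Spencer class of $Z$. Hence $Z\in H$ if and only if $Z$ has a lift $\nabla_Z$ of weight $\ge-\frac12$ at both points, and this lift is unique. For $Z\in H_i$ it has weight $\ge0$ at $P_{3-i}$. If $Z_1\in H_1$ and $Z_2\in H_2$, then $[\nabla_{Z_1},\nabla_{Z_2}]$ has weight $\ge-\frac12$ at both points. So $[H_1,H_2]\subset H$, and \eqref{flat} holds.

Let $Z,Z'\in H_1$ have leading terms $z^{-1}\se$ and $\sff$. Then $[\nabla_Z,\nabla_{Z'}]$ has leading term $z^{-1}\sh$ at $P_1$, and weight $\ge0$ at $P_2$. If $[Z,Z']$ were in $H$, subtracting $\nabla_{[Z,Z']}$ would give a nonzero section of $\cP(2,1)$. So $[H_1,H_1]\not\subset H$, and likewise $[H_2,H_2]\not\subset H$. Thus $H$ is a contact distribution, $\cN$ is a Monge--Amp\`ere equation, and $\nabla$ is a full two-pole family. This is the canonical family.

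The same computation shows that on a Legendre surface the curvature is the $2$-form defining the equation, multiplied by a nonzero section of $\cP(2,2)$. So for a general point of $\Gamma$ the structure equations are equivalent to the equation.

Now let $\cE$ be an equation with $g=2$. The classifying map $M\to\cN$ is a submersion, since its differential is the Kodaira--Spencer map. By \eqref{pole} it sends $H_i$ into $H_i$, and it is nonzero on a general vector of $H_i$. So it maps generic solutions to solutions. The connection is the pull-back of the canonical one, by the uniqueness of lifts. If $\dim M=5$, the map is a local isomorphism of hyperbolic structures, that is, a contact equivalence.\qed

\subsection{Proof of Theorem \ref{T3}}

\textbf{(a)} By Lemma \ref{conv} it suffices to show that each model has a full two-pole family. For $g=2$ this has just been done.

For $g=0$ take \eqref{sg} on the space of first order jets. The commutator of $\partial/\partial\varphi_\xi$ with $\nabla_{D_\xi}$ is $\partial_\varphi-\frac i2\sh$. A further commutator with $\nabla_{D_\xi}$ has leading term proportional to $\mu\se-\sff$, while $\nabla_{D_\xi}$ itself has leading term $\frac12(\mu\se+\sff)$. At $P_2$ one argues in the same way with $\partial/\partial\varphi_\eta$ and $\partial_\varphi$.

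For $g=1$, equation \eqref{ell} says that $d\eta=-\tau u_p\,dp-\tau^{-1}u_q\,dq$ is closed. Put $\xi=u$ and invert the Jacobian matrix of $(\xi,\eta)$. This shows that \eqref{ell} is equivalent to $p_\xi q_\xi=p_\eta q_\eta=h$ with $p,q$ independent, where $\tau=p_\eta/p_\xi$. Differentiating these two equations gives
\[
p_{\xi\eta}=h_p\,p_\xi p_\eta/h,\qquad q_{\xi\eta}=h_q\,q_\xi q_\eta/h .
\]
So \eqref{res} holds with $\rho=1/p_\xi$ and $\sigma=-1/q_\eta$, and \eqref{cheb} is a two-pole family. In the coordinates $(p,q,u,a=p_\xi,b=p_\eta)$ on first order jets,
\[
H_1=\Big\langle\partial_a,\ \partial_u+a\partial_p+\frac ha\partial_q+\frac{ab\,h_p}h\partial_b\Big\rangle,\qquad
H_2=\Big\langle\partial_b,\ b\partial_p+\frac hb\partial_q+\frac{ab\,h_p}h\partial_a\Big\rangle .
\]
By \eqref{lead}, the second generator of $H_1$ has leading term $-a^{-1}z^{-1}\se-a\sff$. Its commutator with $\partial_a$ has leading term $a^{-2}z^{-1}\se-\sff$, which is independent of the first. The same holds at $P_2$, so the family is full.

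\textbf{(b)} Let $\alpha,\alpha'$ be two genuine families, with independent parameters. Mark the objects attached to the second by a prime. Form $\cA_2^\oplus$ and $\hh_2^\oplus\subset\g_L\oplus\g'_{L'}$ from the direct sum of the two connections. The algebra $\hh_2^\oplus$ projects onto $\hh_2$ and onto $\hh_2'$. Let $I\subset\hh_2$ and $I'\subset\hh_2'$ be its intersections with the two summands. They are ideals, and $\hh_2/I\cong\hh_2'/I'$.

Let $\mathfrak m\subset\hh_2$ be the module of Lemma \ref{fun}(b). If $I\neq0$, then $[I,\mathfrak m]\subset I$ is a module over $\cO(\Gamma_K\setminus P_2)$ that spans $\g_L$. So $I$ has finite codimension in $\hh_2\subset H^0(\Gamma_K\setminus P_2,\cP)$. Since $\hh_2'$ has infinite dimension, $I'\neq0$ too. In this case $\hh_2^\oplus$ is dense in an open subspace of the sum of the completions at $P_1$ and $P_1'$. The proof of Lemma \ref{count} then applies to the direct sum and gives
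\[
d_n(P_1)+d_n(P_1')\le n+O(1).
\]
But each term is at least $n+O(1)$. Hence $I=0$, and by symmetry $I'=0$.

So $\hh_2^\oplus$ is the graph of an isomorphism $\phi:\hh_2\to\hh_2'$. By \eqref{id},
\[
\phi(\langle a,b\rangle w)=\langle\phi a,\phi b\rangle\,\phi w\qquad(a,b\in\hh_2,\ w\in[\hh_2,\hh_2]).
\]
Thus $\phi$ induces isomorphisms $L\to L'$ and $\g_L\to\g'_{L'}$. They commute with $\nabla H_2$, which preserves $\hh_2^\oplus$. They also commute with $\nabla H_1$, which maps an ideal of finite codimension in $\hh_2^\oplus$ into $\hh_2^\oplus$. So the two curves are isomorphic, with their marked points, and the two connections on them are gauge equivalent. Finally, a genuine family of the form \eqref{sg} has $L\subset K(\mu)$, so its curve has genus $0$.\qed

\subsection{Proof of Corollary \ref{C}}

Here $M$ has coordinates $x,y,u,u_x,u_y$. We have $\partial/\partial u_x\in H_1$ and $\partial/\partial u_y\in H_2$. The function $y$ is an integral of $H_1$, so $\dim T_1\le4$, and \eqref{genus} gives $g\le1$.

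The conservation law $d\xi$ has the form $f\,dx$ with $D_yf=0$. As the equation is not semi-integrable, $f=f(x)$. The same holds for $d\eta$, so we may take $\xi=x$ and $\eta=y$. Then $\omega_1^0\omega_1^1$ is a multiple of $dx^2$ on $H_1$. So both $\omega_1^0$ and $\omega_1^1$ vanish on $\partial/\partial u_x$. Likewise $\omega_2^0$ and $\omega_2^1$ vanish on $\partial/\partial u_y$.

If $g=0$, it follows that $a_0,a_1,b_0,b_1$ are functions on $M$. Hence so is $\varphi$.

Suppose $g=1$. By \eqref{res} and \eqref{lead}, $dp$ and $dq$ are multiples of $\omega_1^1$ and $\omega_1^0$ on $H_1$, and similarly on $H_2$. So $p,q$ depend only on $x,y,u$. The identity
\[
(p_x+p_uu_x)(q_x+q_uu_x)=h(p,q)\ne0
\]
then forces $p_u=q_u=0$. Thus $\alpha$ is a flat connection on the $(x,y)$-plane, and the family is not genuine. So $g=0$.\qed

\end{document}
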